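\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\ddb{i\partial\bar\partial}

\title{A short proof of the stability of the anomaly flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give an elementary proof of the theorem of Bedulli and Vezzoni that Calabi--Yau metrics are stable under the anomaly flow. The right-hand side of the flow is exactly quadratic in the evolving $(n\!-\!1,n\!-\!1)$-form, so one Picard iteration on the whole time axis yields existence, stability and exponential convergence.
\end{abstract}

\section{Introduction}

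The anomaly flow was introduced by Phong, Picard and Zhang \cite{PPZ1} as an approach to the Hull--Strominger system on complex threefolds. In \cite{PPZ2} they extended its zero slope case to higher dimensions. Let $M$ be a compact connected complex manifold of dimension $n\geq 3$ with a nowhere vanishing $(n,0)$-form $\Omega$, not necessarily holomorphic. For a Hermitian metric $\omega$ put $\Psi(\omega)=|\Omega|_\omega\,\omega^{n-1}$. The flow is
\begin{equation}\label{flow}
\tfrac{\partial}{\partial t}\Psi(\omega)=\ddb\,\omega^{n-2}\,,\qquad \omega(0)=\omega_0\,.
\end{equation}
Its stationary points are the \emph{astheno-K\"ahler} metrics, defined by $\partial\bar\partial\omega^{n-2}=0$, and it preserves the \emph{conformally balanced} condition $d\Psi(\omega)=0$.

When $\Omega$ is holomorphic and $\Psi(\omega_0)$ is the $(n-1)$-th power of a K\"ahler metric, the flow reduces to a scalar equation and converges to a Ricci-flat K\"ahler metric \cite[Theorem 2]{PPZ2}. For general initial data there is the following stability theorem, which is the subject of this note. Here $\|\cdot\|_{C^\infty}$ is the usual distance from $0$ defining the $C^\infty$-topology (see the Notation below).

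\begin{theorem}[Bedulli and Vezzoni {\cite[Theorem 1.2]{BV}}]\label{main}
Let $\chi$ be a K\"ahler metric on $M$ such that $|\Omega|_\chi$ is constant. Given $\epsilon>0$, there is $\delta>0$ such that the following holds for every Hermitian metric $\omega_0$ with $\|\Psi(\omega_0)-\chi^{n-1}\|_{C^\infty}<\delta$.
\begin{enumerate}[(i)]
\item The flow \eqref{flow} has a smooth solution on $M\times[0,\infty)$, and
$$
\|\Psi(\omega(t))-\chi^{n-1}\|_{C^\infty}<\epsilon\quad\mbox{for all }t\geq 0\,.
$$
\item As $t\to\infty$, $\omega(t)$ converges in $C^\infty$ to an astheno-K\"ahler metric $\omega_\infty$, and $\Psi(\omega(t))$ converges to the positive form $\Psi(\omega_\infty)$.
\item If $\omega_0$ is conformally balanced, then $\omega_\infty$ is K\"ahler, $|\Omega|_{\omega_\infty}$ is constant and ${\rm Ric}(\omega_\infty)={\rm Ric}(\chi)$. Thus $\omega_\infty$ is Ricci-flat when $\chi$ is a Calabi--Yau metric, as it is whenever $\Omega$ is holomorphic.
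\end{enumerate}
\end{theorem}

The wording differs from that of \cite{BV} in three places. Closeness in $C^\infty$ has its topological meaning, rather than that of a single bound on all the $C^k$-norms. The metric $\omega_\infty$ is the limit of $\omega(t)$, as in the proof in \cite{BV}, rather than the $(n-1)$-th root of the limit of $\Psi(\omega(t))$. Finally, Ricci-flatness of $\chi$, which is assumed in the abstract of \cite{BV}, is made explicit in (iii). Remark \ref{examples} shows that the statement is false without any one of these three readings.

The only earlier proof we know is that of \cite{BV}, which adapts \cite{BV2}. It obtains solutions on finite intervals from Hamilton's existence theory \cite{Ham} and the Nash--Moser theorem. It then proves $L^2$-decay of the time derivative, upgrades the decay by interior parabolic estimates, and restarts the flow infinitely many times.

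\smallskip
Our proof starts from the pointwise identity
$$
\omega^{n-2}={\rm const}\cdot *\big(*\Psi(\omega)\wedge *\Psi(\omega)\big)\,,
$$
where $*$ is the Hodge operator of the \emph{fixed} metric $\chi$. Up to a rescaling of time, $\psi=\Psi(\omega)-\chi^{n-1}$ therefore solves
$$
\tfrac{\partial}{\partial t}\psi=\ddb\big(2\Lambda_\chi\psi+Q(\psi,\psi)\big)
$$
with $Q$ bilinear and parallel. By the K\"ahler identities, dropping $Q$ leaves the heat equation for $\frac{\partial}{\partial t}\psi$. We restore $Q$ by iteration, in norms whose finiteness already implies convergence as $t\to\infty$. The analysis uses only the linear heat equation of $\chi$ and standard facts on Sobolev spaces. It also shows that convergence is exponential, and that smallness in $C^{2n+4}$ suffices for existence and convergence. The analytic result is stated in Section \ref{statement}, applied in Section \ref{geometry} and proved in Section \ref{analysis}.

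Several ingredients have precedents. For $n=3$ the identity above is the cofactor formula of \cite[\S3.2]{PPZ1}. Ustinovskiy \cite[\S3]{Ust} observed that his Hermitian curvature flow is quadratic in the inverse metric, and Fei and Phong \cite{FP} showed that $|\Omega|_\omega\omega$ follows that flow when $\Omega$ is holomorphic and $\omega_0$ is conformally balanced. Applying the spectral gap to the time derivative is an idea of \cite{BV2,BV}. The iteration is modelled on the small data theory of the Navier--Stokes equations \cite{FK}, together with the classical device of bounding high norms while contracting in a low one.

\bigskip
\noindent{\em Notation.} Unless another metric is indicated, norms, adjoints, $*$, the Levi-Civita connection $\nabla$ and $\Delta=dd^*+d^*d$ refer to $\chi$. The adjoint of $\chi\wedge\cdot$ is $\Lambda_\chi$; on forms of even degree $\Lambda_\chi u=*(\chi\wedge *u)$. We write $\Lambda^{p,p}_\R$ and $\Lambda^{p,p}_+$ for the bundles of real and of positive $(p,p)$-forms, a dot for $\frac{\partial}{\partial t}$, and
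$$
\|u\|_{C^\infty}=\sum_{k\geq 1}2^{-k}\min\{1,\|u\|_{C^k}\}\,.
$$

\section{A stability result for quadratic flows of forms}\label{statement}

Let $(M,\chi)$ be a compact K\"ahler manifold of dimension $n\geq3$, and let
$$
Q\colon\Lambda^{n-1,n-1}_\R\times\Lambda^{n-1,n-1}_\R\to\Lambda^{n-2,n-2}_\R
$$
be a symmetric bilinear bundle map with $\nabla Q=0$. Consider the problem
\begin{equation}\label{quad}
\dot\psi=E(\psi):=\ddb\big(2\Lambda_\chi\psi+Q(\psi,\psi)\big)\,,\qquad\psi(0)=\psi_0\,,
\end{equation}
where $\psi_0$ is a smooth real $(n\!-\!1,n\!-\!1)$-form, which need not be closed.

\begin{theorem}\label{stability}
There is $\delta_0>0$ such that, if $\|\psi_0\|_{C^{2n+4}}<\delta_0$, then \eqref{quad} has a smooth solution on $M\times[0,\infty)$. It converges exponentially in every $C^k$ to a form $\psi_\infty$ with $E(\psi_\infty)=0$. Moreover, for every $k$,
$$
\sup_{t\geq0}\|\psi(t)\|_{C^k}\to0\quad\mbox{as $\psi_0\to0$ in $C^\infty$.}
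$$
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{geometry}

Let $\kappa$ be the constant $|\Omega|_\chi$, and set
$$
Q(u,v)=\frac1{(n-1)!}*(*u\wedge*v)\,,\qquad c=\frac1{2(n-1)\kappa^2}\,.
$$
This $Q$ is symmetric and parallel.

\begin{lemma}\label{algebra}
The map $\Psi\colon\Lambda^{1,1}_+\to\Lambda^{n-1,n-1}_+$ is a diffeomorphism, and
\begin{equation}\label{identity}
\omega^{n-2}=c\,Q\big(\Psi(\omega),\Psi(\omega)\big)\,.
\end{equation}
Consequently, if $\Psi(\omega)=\chi^{n-1}+\psi$, then $\ddb\,\omega^{n-2}=c\,E(\psi)$.
\end{lemma}

\begin{proof}
At a point, choose a unitary coframe $\theta_1,\dots,\theta_n$ such that $\chi=\sum e_j$ and $\omega=\sum g_je_j$, where $e_j=i\theta_j\wedge\bar\theta_j$. With $G=\prod g_j$ we have $|\Omega|_\omega=\kappa G^{-1/2}$, so
\begin{equation}\label{diagonal}
\Psi(\omega)=(n-1)!\sum_j p_j*\!e_j\,,\qquad p_j=\frac{\kappa\, G^{1/2}}{g_j}\,.
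\end{equation}
Thus the Hermitian matrices $g$ of $\omega$ and $P$ of $*\Psi(\omega)/(n-1)!$ are related by $P=\kappa(\det g)^{1/2}g^{-1}$. On positive matrices this map has the smooth inverse $g=(\kappa^{-2}\det P)^{1/(n-2)}P^{-1}$. Identity \eqref{identity} follows by comparing
\begin{align*}
Q\big(\Psi(\omega),\Psi(\omega)\big)&=2\,(n-1)!\sum_{j<k}p_jp_k*\!(e_j\wedge e_k)\,,\\
\omega^{n-2}&=(n-2)!\sum_{j<k}\frac{G}{g_jg_k}*\!(e_j\wedge e_k)\,.
\end{align*}
Finally, $*\chi^{n-1}=(n-1)!\,\chi$ gives $Q(\chi^{n-1},u)=\Lambda_\chi u$. Hence
$$
Q(\chi^{n-1}+\psi,\chi^{n-1}+\psi)=2(n-1)\chi^{n-2}+2\Lambda_\chi\psi+Q(\psi,\psi)\,,
$$
and $\chi^{n-2}$ is closed.
\end{proof}

The next lemma is due to Matsuo and Takahashi \cite{MT} for constant $\varphi$, and to Fino and Tomassini \cite{FT} for $e^\varphi=|\Omega|_\omega$ with $\Omega$ holomorphic; see also \cite[Lemma 1]{PPZ2}. We include the integration by parts, since it does not involve $\Omega$.

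\begin{lemma}\label{kahler}
Let $\omega$ be an astheno-K\"ahler metric on $M$ with $d(e^\varphi\omega^{n-1})=0$ for a real function $\varphi$. Then $\omega$ is K\"ahler and $\varphi$ is constant.
\end{lemma}

\begin{proof}
Put $\alpha=\frac{1}{n-1}\partial\varphi$ and $\gamma=\partial\omega+\alpha\wedge\omega$. The hypothesis $\partial(e^\varphi\omega^{n-1})=0$ says that $\gamma\wedge\omega^{n-2}=0$, that is, $\gamma$ is $\omega$-primitive. By Stokes' theorem,
\begin{align*}
0&=\frac{i}{n-2}\int_M\partial(e^\varphi\omega)\wedge\bar\partial\omega^{n-2}\\
&=i\int_Me^\varphi\big(\gamma+(n-2)\alpha\wedge\omega\big)\wedge(\bar\gamma-\bar\alpha\wedge\omega)\wedge\omega^{n-3}\\
&=\int_Me^\varphi\big(i\gamma\wedge\bar\gamma\wedge\omega^{n-3}-(n-2)\,i\alpha\wedge\bar\alpha\wedge\omega^{n-1}\big)\,.
\end{align*}
The pointwise Hodge--Riemann relations \cite[\S1.2]{Huy} say that $-i\gamma\wedge\bar\gamma\wedge\omega^{n-3}$ and $i\alpha\wedge\bar\alpha\wedge\omega^{n-1}$ are positive multiples of $|\gamma|_\omega^2\,\omega^n$ and $|\alpha|_\omega^2\,\omega^n$. Hence $\gamma=0$ and $\alpha=0$.
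\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Apply Theorem \ref{stability} to $\psi_0=\Psi(\omega_0)-\chi^{n-1}$. If $\delta$ is small, then $\|\psi(t)\|_{C^\infty}<\epsilon$ and $\chi^{n-1}+\psi(t)\geq\frac12\chi^{n-1}$ for all $t$. By Lemma \ref{algebra},
$$
\omega(t)=\Psi^{-1}\big(\chi^{n-1}+\psi(ct)\big)
$$
solves \eqref{flow} and converges in $C^\infty$ to $\omega_\infty=\Psi^{-1}(\chi^{n-1}+\psi_\infty)$, which satisfies $\ddb\,\omega_\infty^{n-2}=cE(\psi_\infty)=0$. This proves (i) and (ii).

If $\Psi(\omega_0)$ is closed, then by \eqref{flow} so are $\Psi(\omega(t))$ and $\Psi(\omega_\infty)$. Lemma \ref{kahler} shows that $\omega_\infty$ is K\"ahler and that $|\Omega|_{\omega_\infty}$ is constant. Since $|\Omega|^2_{\omega_\infty}\omega_\infty^n=\kappa^2\chi^n$, the metrics $\omega_\infty$ and $\chi$ have the same Ricci form. For holomorphic $\Omega$ this form is $\ddb\log\kappa^2=0$.
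\end{proof}

\begin{rem}\label{examples}
The following examples justify the wording of Theorem \ref{main}; they play no role in its proof. Let $M=\C^n/(4\pi\Z[i])^n$, $\Omega=dz_1\wedge\dots\wedge dz_n$, $e_j=dx_j\wedge dy_j$ and $\chi=\sum e_j$. Let $h=1+a\cos(x_1/2)$ with $a>0$ small. In the notation of \eqref{diagonal}, take $p_1=h$ and $p_2=\dots=p_n=p(x_1,t)$, with $p=1$ at $t=0$. Then \eqref{quad} reduces to the linear heat equation $\dot p=(hp)''$. By uniqueness (Remark \ref{unique}) this gives the solution of Theorem \ref{stability}, and in the limit $p=b/h$ for a constant $b>0$.
\begin{enumerate}[(a)]
\item All the $C^k$-norms of $\psi_0$ are at most $2(n-1)!\,a$. Those of $\psi_\infty$ have no common bound, since otherwise $1/h$ would extend to an entire function. So stability fails if $\|u\|_{C^\infty}$ is taken to mean $\sup_k\|u\|_{C^k}$.
\item By \eqref{diagonal}, $|\Omega|_{\omega_\infty}$ is proportional to $h$, so the $(n-1)$-th root $\tilde\omega$ of $\Psi(\omega_\infty)$ is proportional to $h^{1/(n-1)}\omega_\infty$. The coefficient of $*(e_1\wedge e_2)$ in $\tilde\omega^{n-2}$ is then a positive multiple of $h^{(n-2)/(n-1)}$, and $\tilde\omega$ is not astheno-K\"ahler.
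\item Replace $\chi$ by a K\"ahler metric that is not Ricci-flat, and $\Omega$ by $\Omega/|\Omega|_\chi$. Then $\omega_0=\chi$ is conformally balanced and stationary, so the limit is not Ricci-flat.
\end{enumerate}
\end{rem}

\section{Proof of Theorem \ref{stability}}\label{analysis}

For $k\in\Z$ we use the Sobolev norm $\|u\|_k=\|(1+\Delta)^{k/2}u\|_{L^2}$, with inner product $\langle\cdot,\cdot\rangle_k$. Let $\lambda$ be the first positive eigenvalue of $\Delta$ on $(n\!-\!1,n\!-\!1)$-forms, and let $\mu=\lambda/(1+\lambda)$. For a smooth form $u$ on $M$ depending smoothly on $t\in[0,\infty)$, set
$$
[u]_k=\sup_{t\geq0}\|u(t)\|_k+\Big(\int_0^\infty e^{\mu t}\|\dot u(t)\|_k^2\,dt\Big)^{1/2}.
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\|u(t')-u(t)\|_k\leq\mu^{-1/2}e^{-\mu t/2}\Big(\int_0^\infty e^{\mu\tau}\|\dot u(\tau)\|_k^2\,d\tau\Big)^{1/2}\quad\mbox{for }t'\geq t\,.
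\end{equation}
We need one linear and one bilinear estimate. The constants $A$ and $B$ in them do not depend on $k$, which is why a single $\delta_0$ controls all derivatives.

\medskip
{\bf Claim 1.} {\em For all smooth real forms $\psi_0$ and $f(t)$, $t\geq0$, of types $(n\!-\!1,n\!-\!1)$ and $(n\!-\!2,n\!-\!2)$, the equation
\begin{equation}\label{linear}
\dot u=\ddb(2\Lambda_\chi u+f)
\end{equation}
has a smooth solution on $M\times[0,\infty)$ with $u(0)=\psi_0$. With $A=4\mu^{-3/2}$, every such solution satisfies}
$$
[u]_k\leq A\big(\|u(0)\|_k+\|\dot u(0)\|_k+[f]_k\big)\quad\mbox{\em for all }k\,.
$$

\begin{proof}
We use the K\"ahler identities $[\Lambda_\chi,\bar\partial]=-i\partial^*$ and $\Delta=2(\partial\partial^*+\partial^*\partial)$ \cite[\S3.1]{Huy}. For a closed $(n\!-\!1,n\!-\!1)$-form $w$ they give
\begin{equation}\label{laplace}
2\,\ddb\Lambda_\chi w=-2\,\partial\partial^*w=-\Delta w\,.
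\end{equation}
Also, $\partial$ and $\bar\partial$ commute with $\Delta$ and have norm at most $1$ from $\|\cdot\|_k$ to $\|\cdot\|_{k-1}$.

Let $\beta$ solve the heat equation $\dot\beta+\Delta\beta=2\Lambda_\chi\psi_0+f$ with $\beta(0)=0$. By \eqref{laplace} applied to $\ddb\beta$, the form $u=\psi_0+\ddb\beta$ solves \eqref{linear}.

For any solution $u$, the form $w=\dot u$ is exact, so $\dot w=-\Delta w+\ddb\dot f$ by \eqref{laplace}. Exact forms are orthogonal to harmonic ones, whence $\langle\Delta w,w\rangle_{k-1}\geq\mu\|w\|_k^2$. Moreover
$$
\langle\ddb\dot f,w\rangle_{k-1}\leq\|\ddb\dot f\|_{k-2}\|w\|_k\leq\|\dot f\|_k\|w\|_k\,.
$$
Therefore
\begin{equation}\label{energy}
\frac d{dt}\|w\|_{k-1}^2\leq-2\mu\|w\|_k^2+2\|\dot f\|_k\|w\|_k\leq-\frac{3\mu}2\|w\|_k^2+\frac2\mu\|\dot f\|_k^2\,.
\end{equation}
Multiplying by $e^{\mu t}$, integrating and using $\|w\|_{k-1}\leq\|w\|_k$, we get
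$$
\int_0^\infty e^{\mu t}\|w\|_k^2\,dt\leq\frac2\mu\|w(0)\|_k^2+\frac4{\mu^2}[f]_k^2\,.
$$
Together with \eqref{tail} at $t=0$, this gives the estimate.
\end{proof}

{\bf Claim 2.} {\em Let $s=2n+2$. There are constants $B$ and $C_k$, with $C_s=0$, such that for all $k\geq s$}
$$
[Q(u,v)]_k\leq B\big([u]_s[v]_k+[u]_k[v]_s\big)+C_k[u]_{k-1}[v]_{k-1}\,.
$$

\begin{proof}
It suffices to prove the inequality for time-independent forms, with $\|\cdot\|$ in place of $[\,\cdot\,]$; one then applies it to $Q(u,v)$, $Q(\dot u,v)$ and $Q(u,\dot v)$. In this proof $K$ denotes constants that may depend on the Sobolev index.

Let $m\geq s$, $a,b\leq m$ and $a+b\leq m+1$. Then $\min\{a,b\}<m-n$, so the Sobolev embedding, applied to the factor with fewer derivatives, gives
\begin{equation}\label{product}
\big\|\,|\nabla^au|\,|\nabla^bv|\,\big\|_{L^2}\leq K\|u\|_m\|v\|_m\,.
\end{equation}
By the Leibniz rule, $\|Q(u,v)\|_m\leq K\|u\|_m\|v\|_m$. This settles the case $k=s$.

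Let $k>s$. The operators $(1+\Delta)^k$ and $(\nabla^k)^*\nabla^k$ have the same principal symbol, so for every form $\sigma$ we have $\big|\|\sigma\|_k^2-\|\nabla^k\sigma\|_{L^2}^2\big|\leq K\|\sigma\|_k\|\sigma\|_{k-1}$. Hence
\begin{equation}\label{norms}
\big|\,\|\sigma\|_k-\|\nabla^k\sigma\|_{L^2}\big|\leq K\|\sigma\|_{k-1}\,.
\end{equation}
In the Leibniz expansion of $\nabla^kQ(u,v)$, all terms except $Q(\nabla^ku,v)$ and $Q(u,\nabla^kv)$ are covered by \eqref{product} with $m=k-1$. Writing $|Q|$ for the pointwise operator norm of $Q$, we obtain
$$
\|\nabla^kQ(u,v)\|_{L^2}\leq|Q|\big(\|u\|_{C^0}\|\nabla^kv\|_{L^2}+\|\nabla^ku\|_{L^2}\|v\|_{C^0}\big)+K\|u\|_{k-1}\|v\|_{k-1}\,.
$$
Now apply \eqref{norms} to $Q(u,v)$, $u$ and $v$, and bound the $C^0$-norms by a fixed multiple of $\|\cdot\|_s$. Every error term is at most $K\|u\|_{k-1}\|v\|_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{stability}$]
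Let $u_0(t)\equiv\psi_0$, and use Claim 1 to define $u_{j+1}$ by
\begin{equation}\label{iteration}
\dot u_{j+1}=\ddb\big(2\Lambda_\chi u_{j+1}+Q(u_j,u_j)\big)\,,\qquad u_{j+1}(0)=\psi_0\,.
\end{equation}
Note that $\dot u_{j+1}(0)=E(\psi_0)$ for all $j\geq0$. Put $a_k=A(\|\psi_0\|_k+\|E(\psi_0)\|_k)$ and
$$
R_s=2a_s\,,\qquad R_k=2a_k+2AC_kR_{k-1}^2\quad(k>s)\,.
$$
Each $R_k$ tends to $0$ as $\psi_0\to0$ in $C^\infty$. Since $a_s$ is controlled by $\|\psi_0\|_{C^{s+2}}$, we can choose $\delta_0$ so that $8ABR_s\leq1$.

We have $[u_j]_k\leq R_k$ for all $k\geq s$, by induction on $j$. This is clear for $j=0$, and Claims 1 and 2 give
$$
[u_{j+1}]_k\leq a_k+AC_kR_{k-1}^2+2ABR_sR_k\leq\tfrac12R_k+\tfrac14R_k\,,
$$
where the term with $C_k$ is absent for $k=s$.

For $j\geq1$, the difference $u_{j+1}-u_j$ solves \eqref{linear} with $f=Q(u_j+u_{j-1},u_j-u_{j-1})$, and it vanishes at $t=0$ together with its time derivative. So the two claims also give
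$$
[u_{j+1}-u_j]_s\leq4ABR_s\,[u_j-u_{j-1}]_s\leq\tfrac12[u_j-u_{j-1}]_s\,.
$$

Since $\|u\|_k^2\leq\|u\|_s\|u\|_{2k-s}$, the sequence $u_j(t)$ converges in every Sobolev norm, uniformly in $t$, to a limit $\psi(t)$. By \eqref{iteration}, $\dot u_j$ converges to $E(\psi)$ in the same sense. Thus $\psi$ solves \eqref{quad}, and differentiating the equation shows that $\psi$ is smooth on $M\times[0,\infty)$. Fatou's lemma gives $[\psi]_k\leq R_k$ for all $k\geq s$, which proves the last assertion of the theorem.

By \eqref{tail}, $\psi(t)$ has a smooth limit $\psi_\infty$, and
$$
\|\psi(t)-\psi_\infty\|_k\leq\mu^{-1/2}e^{-\mu t/2}R_k\,.
$$
Finally, $\dot\psi=E(\psi)$ tends to $E(\psi_\infty)$ and is square integrable in time, so $E(\psi_\infty)=0$.
\end{proof}

\begin{rem}\label{unique}
After shrinking $\delta_0$, the solution is unique. If $\psi'$ is another smooth solution with the same initial value, then $w=\psi-\psi'$ is exact and $\dot w=-\Delta w+\ddb Q(\psi+\psi',w)$. The computation \eqref{energy} with $k=0$ shows that $\|w\|_{-1}$ is nonincreasing as long as $|Q|\,\|\psi+\psi'\|_{C^0}\leq\mu$. Since $\psi$ stays small, the set of $T$ such that $\psi=\psi'$ on $[0,T]$ is both open and closed in the interval of existence of $\psi'$.
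\end{rem}

\end{document}
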